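\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Ies}{I^{\mathrm{es}}}
\newcommand{\Xes}{X^{\mathrm{es}}}
\newcommand{\Vdi}{V_d^{\mathit{irr}}}
\newcommand{\bb}{\bar\beta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\id}{id}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Obstructed families and the $\gamma$-invariant]
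{Obstructed equisingular families of plane curves and the $\gamma$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greuel, Lossen and Shustin showed that irreducible plane curves of degree $d$
with singularities of topological types $S_1,\dots,S_r$ form a T-smooth family
if $\sum\gamma(S_i)<d^2+6d+8$. They conjectured that for each type this is
optimal up to an absolute factor. We prove the conjecture for all unibranch
singularities, and we compute their $\gamma$-invariant, up to an absolute
factor, from the semigroup. For arbitrary singularities we prove a version in
which additional points of type $A_k$ are admitted. It shows that the criterion
cannot be improved by more than an absolute factor at any type whose
$\gamma$-invariant is large compared with its Milnor number. For ordinary
points of multiplicity $m\ge4$ we show that the known weight $2m^2$ is
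asymptotically optimal.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{The problem of asymptotic properness}
Let $\Vdi(S_1,\dots,S_r)$ be the scheme of irreducible complex plane curves of
degree $d$ whose singular points have the topological types $S_1,\dots,S_r$. It
is called \emph{T-smooth} if it is smooth of the expected dimension. By
Severi's theorem this always holds for nodal curves, but it fails already for
curves with cusps. The basic sufficient condition is due to Greuel, Lossen and
Shustin \cite[Theorem 1]{GLS}: for $d\ge6$ the family is T-smooth or empty if
\begin{equation}\label{crit}
\sum_{i=1}^r\gamma(S_i)<d^2+6d+8 .
\end{equation}
On the other hand, the family is empty unless
\begin{equation}\label{nec}
\sum_{i=1}^r\mu(S_i)\le(d-1)^2 .
\end{equation}
The order of magnitude of $\gamma$ varies between $\mu$ and $\mu^2$; for
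instance, $\gamma(A_k)=(k+1)^2$. Thus a wide range lies between the two
inequalities, and one wants to know where in this range obstructions begin.

\begin{conjecture}[{\cite[Conjecture 0.1]{GLS}}]
For some absolute constant $A$, every topological type $S$ admits infinitely
many pairs $(r,d)$ with $r\gamma(S)\le Ad^2$ for which $\Vdi(rS)$ is empty or
not T-smooth.
\end{conjecture}

The cases known so far are of semiquasihomogeneous type, see
\cite{Sh97,GLS97} and the survey \cite{GLS06}. The computations and estimates
of the invariant by Keilen and Lossen \cite{KL} also concern such types. Among
unibranch singularities, these are the ones with a single Puiseux pair.

\subsection*{New obstructed families}
Our first result (Theorem \ref{T1}) is that \emph{the conjecture holds for all
unibranch singularities}, with $A=10^4$, whatever the number of Puiseux pairs.
We also determine the size of $\gamma$. Let $\bb_0<\dots<\bb_g$ be the minimal
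generators of the semigroup of $S$, let $e_j=\gcd(\bb_0,\dots,\bb_j)$, and put
\begin{equation}\label{Gamma}
M_0=\bb_0^{\,2},\qquad M_j=e_{j-1}\bb_j,\qquad
\Gamma(S)=\max_{1\le j\le g}\frac{M_j^2}{M_{j-1}} .
\end{equation}
Then $\frac1{36}\Gamma(S)\le\gamma(S)\le512\,\Gamma(S)$.

The second result (Theorem \ref{T2}) concerns arbitrary types. By \eqref{nec},
the conjecture has content only for types with $\gamma(S)\ge K\mu(S)$, where
$K$ is a large constant. For every such $S$ we construct non-empty families
$\Vdi(rS,A_{k_1},\dots,A_{k_s})$ which are not T-smooth, although
\begin{equation}\label{mixed}
c\cdot r\gamma(S)+\sum_{i=1}^s\gamma(A_{k_i})\le d^2 .
\end{equation}
Here $K$ and $c>0$ are absolute constants. Hence no improvement of
\eqref{crit} can give $S$ a weight below $c\gamma(S)$. For reducible germs we
do not know how to dispense with the points $A_{k_i}$. For them the conjecture
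in its literal form remains open.

\subsection*{Curves with ordinary multiple points}
In a later form of \eqref{crit}, an ordinary point of multiplicity $m\ge3$ has
the weight $2m^2$, see \cite{Ke,KL,GLS06}. By the genus formula this is
correct up to a constant factor. We show that for $m\ge4$ the weight cannot be
lowered at all (Theorem \ref{T3}).

\subsection*{The method}
All our curves have equations
\begin{equation}\label{shape}
F=\prod_iG_i^{n_i}+P^2U,\qquad \sum_i\deg G_i\le\deg P-3 ,
\end{equation}
and the obstruction is a residue along $F=P=0$. Related equations occur in the
examples of Segre, Luengo \cite{Lu} and Shustin \cite{Sh97}. The main point
here is that $P$ must be allowed to have complicated singularities at the
singular points of $F$.

The definition of $\gamma$ supplies a germ for $P$, but says nothing about its
singularity. We bound that singularity by a Cauchy determinant in the Puiseux
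roots. The deformations used for this come from Lipschitz saturation
\cite{PT}. The local data must then be realized by polynomials of small degree.
For branches we do this by a $P$-adic correction of Teissier's deformations of
the monomial curve \cite{Za}. In general we use a relative version of a theorem
of Shustin \cite{Sh04}. Infinite series are obtained by pulling back under
finite maps, as in \cite{Hi}.

\subsection*{Organization of the paper}
Section \ref{sec:tools} contains the estimates for $\gamma$, the obstruction,
and the approximation lemma. The main results are stated in Section
\ref{sec:results}. The two main constructions occupy Sections \ref{sec:branch}
and \ref{sec:general}.

\subsection*{Definitions and notation}
Let $\ko=\C\{x,y\}$, with maximal ideal $\fm$. We write $(f,g)_0$ for the
intersection number, $J(f)=\langle f_x,f_y\rangle$, and
$\kappa(f)=\mu(f)+\mt f-1$. Thus $\kappa(f)=(f,f_y)_0$ if $x=0$ is transversal
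to $f$.

Let $f\in\fm^2$ be reduced. Its equisingularity ideal $\Ies(f)$ consists of the
derivatives $\partial_\eps f_\eps|_{\eps=0}$ of the holomorphic equisingular
(equivalently, $\mu$-constant) families with $f_0=f$, where the singular point
may move \cite{Wa,GLS07}. It contains $f$ and $J(f)$, and its colength
satisfies $\delta\le\tau^{\mathrm{es}}\le\mu$. For $p\in\fm$ coprime to $f$ put
\[
\ell(f,p)=\dim\ko/(\Ies(f)+\langle p\rangle),\qquad
\Delta(f,p)=(f,p)_0-\ell(f,p).
\]
Then $\Delta(f,p)\ge1$, and the invariant of \cite[Section 2.1]{GLS} is
\[
\gamma(f)=\max_p\frac{(\ell(f,p)+\Delta')^2}{\Delta'},\qquad
\Delta'=\min\{\ell(f,p),\Delta(f,p)\}.
\]
One has $\gamma(f)\ge4\tau^{\mathrm{es}}$. As in \cite{KL}, $\gamma(S)$ is the
maximum over all $f$ of type $S$. For a plane curve $C$ of degree $d$ the ideals
$\Ies$ define a zero-dimensional scheme $\Xes(C)$. The family is T-smooth at $C$
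if and only if $H^1(\kj_{\Xes(C)}(d))=0$ \cite[Proposition 1.1]{GLS}.

\section{Auxiliary curves and zero-dimensional schemes}\label{sec:tools}

\subsection{The germs which compute $\gamma$}
Let $f\in\fm^2$ and $p\in\fm$ be reduced and coprime. Choose $x=0$ transversal
to $fp$. Up to units,
\[
f=\prod_{i=1}^m(y-y_i),\qquad p=\prod_{a=1}^n(y-\phi_a),
\]
with roots in $xR$, where $R=\C\{x^{1/q}\}$. Normalize $\ord x=1$ and put
\[
c_{ij}=\ord(y_i-y_j),\qquad
b_i=\sum_a\ord(y_i-\phi_a)-\max_a\ord(y_i-\phi_a).
\]
Note that $c_{ij}\ge1$ and $\kappa(f)=\sum_{i\ne j}c_{ij}$. Sums over $i\ne j$
always run over ordered pairs.

\begin{lemma}\label{cauchy}
For every $I\subset\{1,\dots,m\}$ and every $0\le\rho\le1$,
\[
\rho\sum_{i\in I}b_i\le2\Delta(f,p)+2\rho^2\sum_{i\ne j\in I}c_{ij}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $\rho=1$. Indeed, one then applies the result to a random
subset which contains each element of $I$ independently with probability
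$\rho$, and takes expectations. Put $\Delta=\Delta(f,p)$ and $s=\#I$.

Let $\mathcal L$ be the $R$-module of all $\eta\in(xR)^m$ with
$\ord(\eta_i-\eta_j)\ge c_{ij}$, and put $g_\eta=f\sum_i\eta_i/(y-y_i)$. The
Galois group of $R$ over $\C\{x\}$ acts on $\mathcal L$, permuting the indices
as it permutes the roots. If $\eta$ is invariant, then
$\prod(y-y_i-\eps\eta_i)$ is a family in $\ko$ with constant multiplicity and
constant $\kappa$ for small $\eps$. Hence $g_\eta\in\Ies(f)$. Decomposing an
arbitrary $\eta$ into eigenvectors, we see that $x\eta$ is an $R$-linear
combination of invariant elements. So $xg_\eta\in R\cdot\Ies(f)$.

Let $\mathcal B=R[y]/\langle p\rangle$ and
$\mathcal M=f^{-1}\Ies(f)\mathcal B$. Then $\mathcal M/\mathcal B$ has length
$q\Delta$. For $i\in I$ let $h_i$ be the largest of the numbers
$\ord(y_i-\phi_a)$ and $c_{ij}$, $j\in I\setminus\{i\}$. Let
$B_i=\{l:\ord(y_l-y_i)>h_i\}$. The vector which equals $x^{h_i}$ on $B_i$ and
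$0$ elsewhere lies in $\mathcal L$. Therefore
\[
\theta_i=x^{1+h_i}\sum_{l\in B_i}\frac1{y-y_l}\in\mathcal M .
\]
Replace $p$ by $p^*=p\cdot(y-1)\cdots(y-s)$, and $\mathcal B,\mathcal M$ by
$\mathcal B\times R^s$, $\mathcal M\times R^s$. This changes neither the length
of the quotient nor the relation $\theta_i\in\mathcal M$. Hence the determinant
of the elements $1,y,\dots,y^{n-1},\theta_i$ $(i\in I)$ with respect to the basis
$1,\dots,y^{n+s-1}$ of $R[y]/\langle p^*\rangle$ has order at least $-\Delta$.

By multilinearity and the Cauchy--Vandermonde formula, this determinant is
\[
\pm\,x^{\sum(1+h_i)}\sum_{(l_i)\in\prod B_i}
\frac{\prod_{i<j}(y_{l_i}-y_{l_j})}{\prod_ip^*(y_{l_i})} .
\]
By the choice of $h_i$, all summands have the same leading term, so they do
not cancel. We obtain
\[
\sum_{i\in I}\sum_a\ord(y_i-\phi_a)\le
\Delta+s+\sum_{i\in I}h_i+\tfrac12\sum_{i\ne j\in I}c_{ij}.
\]
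It remains to insert
$h_i\le\max_a\ord(y_i-\phi_a)+\sum_{j\in I\setminus\{i\}}c_{ij}$ and
$s\le1+\frac12\sum_{i\ne j\in I}c_{ij}$, and to use $1\le\Delta$.
\end{proof}

We say that $y_i$ \emph{selects} $\phi_a$ if
$\ord(y_i-\phi_a)>\ord(y_i-\phi_{a'})$ for all $a'\ne a$.

\begin{proposition}\label{goodp}
Suppose that $\gamma(f)\ge512\,\mu(f)$. Then there are a reduced germ
$p\in\fm$, coprime to $f$, and an integer $\Delta\ge1$ such that
\begin{equation}\label{good}
\Delta(f,p)\le\Delta,\qquad\kappa(p)\le16\Delta,\qquad
\tfrac12\sqrt{\gamma(f)\Delta}\le(f,p)_0\le2\mu(f).
\end{equation}
Moreover, every root of $p$ is selected by some root of $f$.
\end{proposition}

\begin{proof}
Take a germ $p$ at which the maximum defining $\gamma(f)$ is attained. Adding
terms of high order, we may assume that it is reduced. Put $N=(f,p)_0$ and
$\Delta=\Delta(f,p)$. Since $\gamma(f)>4\mu$, we have
$\Delta<\ell(f,p)\le\mu$. Thus $\gamma(f)=N^2/\Delta$ and $N<2\mu$. Apply Lemma
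\ref{cauchy} to all roots of $f$, with $\rho^2=\Delta/\kappa(f)$. As
$\kappa(f)\le2\mu$, this gives
\[
\sum_ib_i\le4\sqrt{2\mu\Delta}\le N/4 .
\]
The selected roots form a Galois stable set, so they define a factor
$p'\in\ko$ of $p$. If $y_i$ selects a root, it contributes at most $b_i$ to
$(f,p/p')_0$. Otherwise its maximal contact is attained twice, and it
contributes at most $2b_i$. Hence $(f,p')_0\ge N/2$.

For each selected $\phi_a$ choose a root $y_{i(a)}$ selecting it, and let $I$
be the set of these indices. For selected $\phi_a\ne\phi_{a'}$ we have
\[
\ord(y_{i(a)}-\phi_{a'})=\ord(\phi_a-\phi_{a'})=c_{i(a)i(a')} .
\]
So $\sum_{i\in I}b_i\ge\kappa(p')=\sum_{i\ne j\in I}c_{ij}$, and Lemma
\ref{cauchy} with $\rho=\frac14$ gives $\kappa(p')\le16\Delta$. Finally,
$(\Ies(f)+\langle p\rangle)/\langle f,p\rangle$ maps onto the corresponding
quotient for $p'$, so $\Delta(f,p')\le\Delta$. The germ $p'$ is as required.
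\end{proof}

\subsection{The invariant $\gamma$ of a branch}
Let $S$ be a unibranch type with Puiseux characteristic
$(m;\beta_1,\dots,\beta_g)$. We use the notation \eqref{Gamma} and put
$n_j=e_{j-1}/e_j\ge2$. By the standard formulas for $\bb_j$ (see \cite{Za}), we
have $m=\bb_0$, $M_0<M_1<\dots<M_g$, and
\[
\Sigma_j:=\sum_{l=1}^j(e_{l-1}-e_l)\beta_l=M_j-e_j\beta_j\ge\tfrac12M_j
\qquad(1\le j\le g).
\]
Since $\Sigma_g=\kappa(S)$, it follows that
\begin{equation}\label{Mg}
\mu(S)<M_g\le4\mu(S),\qquad M_g<\Gamma(S).
\end{equation}

\begin{lemma}\label{upper}
$\gamma(S)\le\max\{512\,\mu(S),\,128\,\Gamma(S)\}$.
\end{lemma}

\begin{proof}
Let $f$ be of type $S$ with $\gamma(f)\ge512\mu$, and take $p,\Delta$ from
Proposition \ref{goodp}. The roots of $f$ are conjugate. So each of them selects
a root of $p$, always with the same order of contact $c$. Two roots $y_i,y_l$
select the same root exactly if $c_{il}\ge c$. Otherwise the selected roots
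have contact $c_{il}$.

Let $j$ be minimal with $mc\le\beta_j$, where $\beta_{g+1}=\infty$, and put
$\Sigma_0=0$. Each root of $p$ is selected by $e_{j-1}$ roots of $f$, whence
$\kappa(p)=\Sigma_{j-1}/e_{j-1}^2$. By \eqref{good} we have
$\Delta\le\mu/32$, so $\kappa(p)<\kappa(f)$ and $j\le g$. Furthermore
\[
(f,p)_0=\frac{\Sigma_{j-1}+e_{j-1}mc}{e_{j-1}}\le\frac{M_j}{e_{j-1}} .
\]
If $j=1$, then $\gamma(f)\le4(f,p)_0^2\le4M_1^2/M_0$. If $j>1$, then
$\gamma(f)\le64(f,p)_0^2/\kappa(p)\le128M_j^2/M_{j-1}$.
\end{proof}

\subsection{An obstruction}
A germ $h$ is \emph{adjoint} to a reduced germ $p$ if it lies in the conductor
of $\ko/\langle p\rangle$. This holds if, on each branch of $p$, the order of
$h$ is at least that of $p_y$.

\begin{lemma}\label{local}
Let $f=\prod g_i^{n_i}+p^2u$ and $p$ be reduced coprime germs in $\fm$, where
$n_i\ge1$. If $h$ is divisible by $\prod g_i$ and adjoint to $p$, then
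$h\cdot\Ies(f)\subset\langle f,p\rangle$.
\end{lemma}

\begin{proof}
Put $s=\prod g_i^{n_i}$. If $f$ is smooth, so that $\Ies(f)=\ko$, then $s$ is
smooth and $h\in\langle s\rangle\subset\langle f,p\rangle$. Let $f$ be singular,
and let $f_\eps$ be an equisingular family with derivative $\dot f$.

This family has a simultaneous embedded resolution. Near each point of its
central fibre the total transform is a product family; fix such a product
structure. Extend the strict transform of every branch of $ps$ as a constant
family, and project down. We get families $p_\eps$ and $g_{i,\eps}$, and a
holomorphic family of parametrizations $\psi_\eps(t)$ for each branch of
$p_\eps$. By the projection formula, the intersection numbers of this branch
with $f_\eps$ and with $s_\eps=\prod g_{i,\eps}^{n_i}$ are constant. They agree
for $\eps=0$. Hence $(f_\eps/s_\eps)\circ\psi_\eps$ is a unit in
$\C\{t,\eps\}$.

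The logarithmic derivative of this unit with respect to $\eps$, at $\eps=0$, is
\[
\frac{\dot f}f-\sum_in_i\frac{\dot g_i}{g_i}+d\log(f/s)(\dot\psi).
\]
The last term vanishes, because $f/s=1+p^2u/s$. Thus
$\dot f/f-\sum n_i\dot g_i/g_i$ is holomorphic on the normalization of $p=0$.
Multiplying by $h$, we find $h\dot f/f\in\ko/\langle p\rangle$.
\end{proof}

\begin{proposition}\label{obstruction}
Let $C$ be a reduced irreducible curve of degree $d$ given by a form
$F=\prod G_i^{n_i}+P^2U$, where $n_i\ge1$ and $k=\deg P<d$. Let $H\ne0$ be a
form of degree at most $k-3$ which is divisible by $\prod G_i$. Suppose that at
every point of $F=P=0$ the germ $P$ is reduced and $H$ is adjoint to it. Then
the equisingular family is not T-smooth at $C$.
\end{proposition}

\begin{proof}
We may assume $\deg H=k-3$. Let $Z$ be the complete intersection $F=P=0$. For
$Q\in H^0(\ko_Z(d))$ let $\lambda(Q)$ be the sum of the Grothendieck residues
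of $QH$ with respect to $(F,P)$. The homogeneous ideal of $Z$ is
$\langle F,P\rangle$, which does not contain $H$. So $\lambda\ne0$ by local
duality. By Lemma \ref{local}, $\lambda$ factors through
$H^0(\ko_{Z\cap\Xes(C)}(d))$. By the residue theorem \cite[Chapter 5]{GH}, it
vanishes on all forms of degree $d$. These forms therefore do not map onto
$H^0(\ko_{\Xes(C)}(d))$, that is, $H^1(\kj_{\Xes(C)}(d))\ne0$.
\end{proof}

The difference $3$ of the degrees will be produced by a covering. Give the
coordinates $(z:x:y)$ the weights $(1,1,w)$, and let $o=(1:0:0)$. Generic forms
$Z,X,Y$ on $\P^2$ of degrees $\nu,\nu,\nu w$ define a finite map
$\P^2\to\P(1,1,w)$ of degree $\nu^2w$. It is unramified over any prescribed
finite set of smooth points. We call it a \emph{generic covering of order}
$\nu$, and write $\widetilde Q=Q(Z,X,Y)$. If $\deg H<\deg P$ and $\nu\ge3$, then
$\deg\widetilde H\le\deg\widetilde P-3$.

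\subsection{Approximation by polynomials}
Let $I\subset\ko$ be $\fm$-primary. We write $\mult I$ for its Hilbert--Samuel
multiplicity, and $(I,g)_0$ for the intersection number of $g$ with a generic
element of $I$. An automorphism $\sigma$ of $\ko$ is \emph{trivial modulo} an
ideal $\fa$ if $\sigma(g)-g\in\fa$ for all $g$; then $\sigma(\fa)=\fa$.

For $P=1$ a bound of the following kind is due to Shustin \cite{Sh04}. The
proof uses the differentiation argument of \cite{EL,Xu}.

\begin{lemma}\label{approx}
Let $P$ be an irreducible polynomial of degree $k$ with $P(0)=0$, or let $P=1$
and $k=0$. There is an automorphism $\sigma$ of $\ko$, trivial modulo
$P^2\fm^2$, such that $\C[x,y]_{\le t}\to\ko/\sigma(I)$ is surjective whenever
\[
t\ge7\sqrt{(k+1)\mult I}\qquad\text{and}\qquad kt\ge2(I,P)_0 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the cluster of base points of $I$, with multiplicities
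$m_q$. Then $\mult I=\sum m_q^2$ and $(I,g)_0=\sum m_qn_q$, where $n_q$ is the
multiplicity of the strict transform of $g$ at $q$. For such a vector
$\mathbf n=(n_q)$, the ideal $I_{\mathbf n}$ of germs going through
$\mathcal K$ with virtual multiplicities $n_q$ has colength
$\sum n_q(n_q+1)/2$, see \cite{Ca}.

Put $\fb=P^2\fm^2$. Consider the maps $\psi=\id+\xi$, where $\xi$ is a pair of
polynomials in $\fb$ of degree at most $T$, and let
$\sigma(g)=g\circ\psi^{-1}$. We claim that for large $T$ and generic $\xi$ the
following holds. If $Q$ is an irreducible polynomial of degree $r$, coprime to
$P$, then the multiplicities $n_q$ of $Q\circ\psi$ satisfy
\begin{equation}\label{xu}
\sum n_q^2\le10(k+1)r^2 .
\end{equation}
The genus formula gives $\sum n_q^2\le2r^2+\#\mathcal K$. So only finitely many
pairs $(r,\mathbf n)$ can violate \eqref{xu}. Choose $T$ with
$\fm^{T-2k}\subset I_{\mathbf n}$ for all of them.

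Suppose that one of these pairs occurs for a Zariski dense set of $\xi$. The
corresponding pairs $(\xi,Q)$ form a constructible set. By generic smoothness,
it has a smooth locally closed piece on which the projection to $\xi$ is a
submersion. Differentiate the relation $Q\circ\psi\in I_{\mathbf n}$ at a point
of this piece. We find that for every $\eta\in\fb^{\oplus2}$ there is a
$\dot Q\in\C[x,y]_{\le r}$ with
$\dot Q\circ\psi+(\nabla Q\circ\psi)\cdot\eta\in I_{\mathbf n}$. Since also
$Q\in\sigma(I_{\mathbf n})$, we have
\[
\langle Q\rangle+\fb J(Q)\subset\sigma(I_{\mathbf n})+\C[x,y]_{\le r}.
\]
By B\'ezout's theorem the ideal on the left has colength at most $r(2k+r+1)$.
Hence $\frac12\sum n_q^2\le\binom{r+2}2+r(2k+r+1)$, which implies \eqref{xu}.
This proves the claim.

Now blow up the base points of $\sigma(I)$ in $\P^2$. Let $\ko(-E)$ be the
inverse image of $\sigma(I)$, and $L$ the class of a line. By \eqref{xu} and the
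Cauchy inequality, $2(\sigma(I),Q)_0\le tr$. Also
$2(\sigma(I),P)_0=2(I,P)_0\le tk$. So $tL-2E$ is nef, and $(t+3)L-2E$ is nef and
big. The Kawamata--Viehweg theorem gives $H^1(\P^2,\kj(t))=0$ for the
multiplier ideal $\kj$ of $\sigma(I)^2$. By Skoda's theorem
\cite[Theorem 9.6.21]{La}, $\kj\subset\sigma(I)$.
\end{proof}

If $\C[x,y]_{\le t}\to\ko/I$ is surjective, then the ideal sheaf of $I$ on
$\P^2$ is $(t+1)$-regular, hence generated in degree $t+1$. We shall also use
Teissier's inequality $\sqrt{\mult II'}\le\sqrt{\mult I}+\sqrt{\mult I'}$
\cite[Section 1.6]{La} and Tougeron's implicit function theorem
\cite[III.3]{To}, in the following form:
\begin{itemize}
\item[(T)] If $g'-g\in\fa J(g)^2$, where $\fa\subset\fm$ and
$\fa J(g)\subset\fm^2$, then $g'=\sigma(g)$ for an automorphism $\sigma$ which is
trivial modulo $\fa$.
\end{itemize}

\section{Asymptotic properness}\label{sec:results}

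\subsection{Families of curves with unibranch singularities}
The following existence statement is proved in Section \ref{sec:branch}.

\begin{proposition}\label{branch}
Let $S$ be a unibranch type with $\Gamma(S)\ge18M_g$. There are infinitely many
pairs $(r,d)$ with $r\,\Gamma(S)\le3d^2$ such that $\Vdi(rS)$ is non-empty and
not T-smooth.
\end{proposition}

\begin{theorem}\label{T1}
Let $S$ be the topological type of a singular plane branch.
\begin{enumerate}
\item[(a)] There are infinitely many pairs $(r,d)$ with $r\gamma(S)\le10^4d^2$
such that $\Vdi(rS)$ is empty or not T-smooth.
\item[(b)] If $\gamma(S)\ge10^4\mu(S)$, these families can be taken non-empty,
with $r\gamma(S)\le384\,d^2$.
\item[(c)] $\frac1{36}\Gamma(S)\le\gamma(S)\le512\,\Gamma(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound in (c) follows from Lemma \ref{upper} and \eqref{Mg}.

Suppose that $\Gamma\ge18M_g$. Then Lemma \ref{upper} gives
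$\gamma\le128\Gamma$, so the families of Proposition \ref{branch} satisfy
$r\gamma\le384d^2$. They must violate \eqref{crit}, whence
$\gamma\ge d^2/r\ge\Gamma/3$.

Suppose that $\Gamma<18M_g$. Then $\Gamma<72\mu=144\delta\le36\gamma$, and
$\gamma\le9216\mu$ by Lemma \ref{upper}. For large $d$ and
$r=\lfloor d^2/\mu\rfloor$ the family is empty by \eqref{nec}, while
$r\gamma\le9216\,d^2$.
\end{proof}

\subsection{Families of curves with arbitrary singularities}

\begin{theorem}\label{T2}
There are absolute constants $K,c>0$ with the following property. For every
topological type $S$ with $\gamma(S)\ge K\mu(S)$ there is a sequence of
non-empty families $\Vdi(rS,A_{k_1},\dots,A_{k_s})$ which are not T-smooth, and
for which $d\to\infty$, the ratio $r/d^2$ is a positive constant, and
\[
c\cdot r\gamma(S)+\sum_{i=1}^s(k_i+1)^2\le d^2 .
\]
\end{theorem}

The proof is given in Section \ref{sec:general}.

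\begin{corollary}\label{minimal}
Let $\varphi$ be a real function on topological types with
$\varphi(A_k)\le(k+1)^2$ for all $k$. Suppose that a condition of the form
$\sum\varphi(S_i)<d^2+o(d^2)$ forces $\Vdi(S_1,\dots,S_r)$ to be T-smooth or
empty. Then $\varphi(S)\ge c\gamma(S)$ whenever $\gamma(S)\ge K\mu(S)$.
\end{corollary}

\begin{proof}
The families of Theorem \ref{T2} violate the condition. Hence
$r\varphi(S)\ge c\,r\gamma(S)+o(d^2)$. Divide by $r$ and let $d\to\infty$.
\end{proof}

This applies in particular to the refinement of $\gamma$ by complete
intersection ideals which is used in \cite{Ke,KL,GLS06}. On the types in
question it differs from $\gamma$ by a bounded factor.

\subsection{Families of curves with ordinary multiple points}
Let $O_m$ denote the ordinary $m$-fold point. For $m\ge3$ the family
$\Vdi(rO_m)$ is T-smooth or empty if $2m^2r\le(d+3)^2$, see \cite{Ke,GLS06}.
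Letting $k\to\infty$ in the next statement shows that the coefficient $2m^2$
is optimal for $m\ge4$.

\begin{theorem}\label{T3}
Let $m\ge4$ and $k,\nu\ge3$. Put $d=\nu m(k-1)$ and $r=\nu^2\binom k2$, so that
$2m^2r=\frac k{k-1}d^2$. Then $\Vdi(rO_m)$ is non-empty and not T-smooth.
\end{theorem}

\begin{proof}
Let $P=L_1\cdots L_k$ define $k$ general lines, and let $G=\sum P/L_i$. The forms
$P/L_i$ generate the ideal sheaf of the nodes of $P$. The curve $G$ meets $P$
only at these nodes, transversally to both lines. Pass to a generic covering of
order $\nu$, with $w=1$. Put $F=\widetilde G^m+\widetilde P^2U$, where $U$ is a
generic form of degree $\nu(m-4)(k-1)+\nu(2k-4)$ in the $(m-4)$-th power of the
ideal $\langle\widetilde P/\widetilde L_1,\dots,\widetilde P/\widetilde L_k\rangle$.

By Bertini's theorems, $F$ is irreducible and is smooth outside the $r$ points
over the nodes. At such a point its initial form is $(ax+by)^m+x^2y^2u$, with
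$ab\ne0$ and a generic binary form $u$ of degree $m-4$. This form has no
multiple factor. Now apply Proposition \ref{obstruction} with $H=\widetilde G$.
\end{proof}

\subsection{Comments and an example}
Consider the branch $x=t^4$, $y=t^{2q}+t^s$, where $q\ge3$ and $s>2q$ are odd.
Here $\Gamma=\max\{4q^2,(2q+s)^2/2q\}$, while $\mu$ has the order of $s$. For
$s=q^2$, Theorem \ref{T1} and \eqref{crit} show that the least density $r/d^2$
of obstructed families $\Vdi(rS)$ has the order of $\mu^{-3/2}$. The obstructing
curve $P$ in our examples has singularities $A_{q-1}$.

Theorem \ref{T2} is weaker than the conjecture in one respect: the points
$A_{k_i}$ may account for most of the left-hand side of \eqref{mixed}. This is
why Corollary \ref{minimal} needs the hypothesis on $\varphi(A_k)$. These points
are the intersections of $P$ with the multiple factors $G_i$ away from the
points of type $S$. For a branch we shall need only one multiple factor, and it
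has no such intersections.

\section{Proof of Proposition \ref{branch}}\label{sec:branch}

Give the variable $u_j$ the weight $\bb_j$. Call
$\Phi_j\in\C\{u_0,\dots,u_j\}$ \emph{admissible} if its part of lowest weight is
the sum of $u_j^{n_j}$ and a non-zero multiple of a monomial in
$u_0,\dots,u_{j-1}$. For admissible $\Phi_1,\dots,\Phi_g$ put
\[
f_0=x,\qquad f_1=y,\qquad f_{j+1}=\Phi_j(f_0,\dots,f_j).
\]
The curve $f_{j+1}=0$ is isomorphic to the one defined by $\Phi_l-u_{l+1}$
$(l<j)$ and $\Phi_j$. Since $\bb_{l+1}>n_l\bb_l$, the initial forms of these
equations are binomials. They form a regular sequence which defines a monomial
curve. Hence $f_{j+1}$ is a branch, $(f_l,f_{j+1})_0=\bb_l/e_j$ for $l\le j$, and
these numbers generate its semigroup (see Teissier's appendix to \cite{Za}). In
particular $f=f_{g+1}$ has type $S$.

Fix $i$ with $\Gamma(S)=M_i^2/M_{i-1}$, and put
\[
e=e_{i-1},\quad n=\frac me,\quad N=\bb_i,\quad
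w=\Bigl\lceil\frac{2M_{i-1}}{m^2}\Bigr\rceil,\quad k=nw,\quad\Lambda=nk .
\]
Then $w\ge2$ and $\Lambda\le3M_{i-1}/e^2$. Since $M_g\ge M_i=eN$, we get
\begin{equation}\label{slack}
N^2/\Lambda\ge\Gamma(S)/3\ge6M_g,\qquad N\ge6e\Lambda .
\end{equation}
Degrees of polynomials in $x,y$ will refer to $\deg x=1$, $\deg y=w$.

\medskip\noindent
\emph{Step 1. The curve $P$.} For $j<i$ take
$\Phi_j=u_j^{n_j}-u_0^{a_0}\cdots u_{j-1}^{a_{j-1}}$ with $a_l<n_l$ for $l\ge1$.
Then $f_{j+1}$ is a polynomial of degree $wm/e_j$, monic of degree $m/e_j$ in
$y$. This follows by induction, since $a_0\le M_j/(e_jm)\le wm/(2e_j)$, while
the other factors of the monomial have total degree less than
$wm/e_{j-1}\le wm/(2e_j)$.

Let $P=f_i$. It has degree $k$, and $P(0,y)=y^n$. Let $D$ be its germ at the
origin, $\ko_D\subset\C\{t\}$ the local ring, and $v$ the valuation, so that
$v(x)=n$. The products $\prod_{1\le l<i}f_l^{a_l}$, $0\le a_l<n_l$, form a basis
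of $\ko_D$ over $\C\{x\}$, and their values are distinct modulo $n$. Denote them
by $B_0,\dots,B_{n-1}$, where $\deg B_s=ws$. Then $B_sB_{n-1-s}=B_{n-1}$. From
$v(f_l)=M_l/(ee_{l-1})\le\frac k2\cdot m/e_{l-1}$ we get
\begin{equation}\label{apery}
v(B_s)\le sk/2<\Lambda/2 .
\end{equation}
Also $v(P_y)=\kappa(P)=v(B_{n-1})$. Hence $\ko_D$ contains every series of
value at least $\Lambda$.

For $b\in\ko_D$, expand $b$ in the monomials $x^\alpha B_s$, and let
$\hat b\in\C\{u_0,\dots,u_{i-1}\}$ be the corresponding series. For $b\neq0$ its
part of lowest weight is a single term, of weight $e\,v(b)$.

\medskip\noindent
\emph{Step 2. The polynomials $G$ and $H$.} Write $N=an+v(B_s)$; then $a>0$. Put
$G=1$ if $s=0$, and $G=B_s+\lambda x^{ws}$ with generic $\lambda\in\C$ otherwise.
By \eqref{apery}, $v(G)=v(B_s)$. Thus
\[
v(x^aG)=N,\qquad d_0:=\deg(x^aG)=a+ws\ge N/n .
\]
The polynomial $H=x^{k-1-ws}G$ has degree $k-1$ and is divisible by $xG$. It is
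adjoint to $D$, because
$v(H)\ge v(B_s)+k(n-1-s)\ge v(B_{n-1})$.

\medskip\noindent
\emph{Step 3. A first germ of type $S$.} Let $\tau\in\C\{t\}$ be an $e_i$-th
root of $x^aG|_D$. Its value is $N/e_i\ge\Lambda$, so $\tau\in\ko_D$, and
$\Phi_i=u_i^{n_i}+\hat\tau$ is admissible. For $j>i$ the number
$n_j\bb_j-2\bb_i$ is a multiple of $e_{j-1}$ which is at least $\bb_j$. All such
numbers lie in the semigroup $\langle\bb_0,\dots,\bb_{j-1}\rangle$. So we can
take $\Phi_j=u_j^{n_j}+u_i^2\cdot(\text{monomial})$. With
$T=\hat\tau(f_0,\dots,f_{i-1})$ we obtain $f\equiv T^{e_i}\bmod P^2$, hence
\[
f=x^aG+Pb_1,\qquad b_1\in\ko .
\]
By \eqref{apery}, every monomial $x^\alpha B_{s'}$ of $T$ has
$\alpha n\ge N/e_i-\Lambda/2$. So $v(T_y)\ge N/e_i-\Lambda/2$ and
$v(f_y)\ge N-\Lambda/2$. Likewise $v(x^aG_y)\ge N-\Lambda/2$. Since
$P_yb_1=f_y-x^aG_y$ on $D$, we have
\begin{equation}\label{b1}
v(b_1)\ge N-\Lambda .
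\end{equation}

\medskip\noindent
\emph{Step 4. Corrections.} From now on we alter $\Phi_i,\dots,\Phi_g$ only by
multiples of $u_i$. So $P$ is unchanged, and $v(f_j)=N/e_{j-1}$ for $j>i$.

\smallskip\noindent
\textbf{Claim.} \emph{Let $1\le l\le N/(3\Lambda)$, and let $b\in\ko$ satisfy
$v(b)\ge N-2l\Lambda$. Keeping all $\Phi_j$ admissible, one can change $f$ by
$P^lb$ modulo $P^{l+1}$.}

\smallskip
For $j>i$ we have $\Phi_j\equiv u_j^{n_j}\bmod u_i$. Therefore, if $j\ge i$,
adding $u_i^l\Psi$ to $\Phi_j$ changes $f$ by
\[
e_jf_{j+1}^{e_j-1}P^l\,\Psi(f_0,\dots,f_j)\mod P^{l+1}.
\]

Suppose first that $3l\Lambda\le N/e_i$. The function
$b'=b/(e_if_{i+1}^{e_i-1})$ on $D$ has value at least
$N/e_i-2l\Lambda\ge\Lambda$, so it lies in $\ko_D$. Add $u_i^l\hat b'$ to
$\Phi_i$. By \eqref{slack}, its weight is at least
$lN+n_iN-2le\Lambda>n_i\bb_i$.

Otherwise $N/e_{j-1}<3l\Lambda\le N/e_j$ for some $j>i$. Put
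$q=\lceil3l\Lambda e_{j-1}/N\rceil$. Then $q\le n_j$ and
$q<6l\Lambda e_{j-1}/N$. The function
$b'=b/(e_jf_{j+1}^{e_j-1}f_j^{n_j-q})$ on $D$ has value at least
$qN/e_{j-1}-2l\Lambda\ge\Lambda$, so it lies in $\ko_D$. Add
$u_i^lu_j^{n_j-q}\hat b'$ to $\Phi_j$. Its weight exceeds $n_j\bb_j$, because
\eqref{slack} gives
\[
q\bb_j<6l\Lambda M_j/N\le lN .
\]
This proves the claim.

Let $l_0=\lfloor M_g/N\rfloor+1$. Then $3\le l_0\le2M_g/N\le N/(3\Lambda)$. We
treat $l=1,\dots,l_0-1$ in turn. For $l=1$, the claim and \eqref{b1} allow us
to achieve $f\equiv x^aG\bmod P^2$. For $l\ge2$ suppose that $f=F'+P^lb$, where
$F'$ is a polynomial of degree $d_0$ congruent to $x^aG$ modulo $P^2$. Expand
$b|_D$ in the monomials $x^\alpha B_{s'}$. By the claim we can remove all terms
of value at least $N-2l\Lambda$. The finitely many remaining terms have
$\alpha<d_0-2lk$, hence
\[
\deg(P^lx^\alpha B_{s'})<lk+(d_0-2lk)+k\le d_0 ,
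\]
and we add them, multiplied by $P^l$, to $F'$. In the end,
\[
f\equiv F_0\bmod P^{l_0},\qquad F_0=x^aG+P^2U_0\in\C[x,y],\qquad\deg F_0=d_0 .
\]
Every germ $F_0+P^{l_0}b$, $b\in\ko$, has type $S$. Indeed, it arises by adding a
multiple of $u_i^{l_0}$ to $\Phi_g$, and $l_0N>M_g=n_g\bb_g$.

\medskip\noindent
\emph{Step 5. The plane curves.} Homogenize $P,G,H,F_0$ on $\P(1,1,w)$. The
curve $P=0$ avoids $(0:0:1)$ and meets $x=0$ only at $o$. All its components
pass through $o$, so it is reduced and irreducible. Since $\lambda$ is generic,
$G$ meets it outside $o$ in smooth points and transversally. Take a generic
covering of order $\nu\ge3$ and put
\[
F=\widetilde F_0+\widetilde P^{\,l_0}V,\qquad d=\deg F=\nu d_0 ,
\]
where $V$ is a generic form of degree $\nu(d_0-l_0k)$. This degree is positive,
as $l_0k\le N/(3n)$.

By Bertini's theorem, $F$ is smooth outside $\widetilde F_0=\widetilde P=0$. It
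is also smooth over the points of $G=P=0$ other than $o$. At the $r=\nu^2w$
points over $o$ it has type $S$. All singular points being unibranch, $F$ is
irreducible. Proposition \ref{obstruction}, applied with $\widetilde H$, shows
that $\Vdi(rS)$ is not T-smooth at $F$. Finally,
\[
d^2/r=d_0^2/w\ge N^2/\Lambda\ge\Gamma(S)/3 . \eqno\Box
\]

\section{Proof of Theorem \ref{T2}}\label{sec:general}

We first choose a large integer $L$, and then $K$ large in terms of $L$. The
constants implied by $O(\cdot)$ are absolute and independent of $L$ and $K$.

Let $f$ be of type $S$ with $\gamma(f)=\gamma(S)=\gamma$. Take $p,\Delta$ from
Proposition \ref{goodp}, and put
\[
N=(f,p)_0,\qquad\Lambda=L\Delta,\qquad n=\lfloor N/\Lambda\rfloor,\qquad
E=\lceil\sqrt\Lambda\,\rceil .
\]
By \eqref{good}, $N/\Delta\ge\gamma/(4N)\ge K/8$. So we may assume $n\ge32$, and
we have
\begin{equation}\label{sizes}
n\Lambda\le N\le2n\Lambda,\qquad\Lambda\le\mu,\qquad
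K\mu\le\gamma\le16Ln^2\Lambda .
\end{equation}
We shall write $f$ in the form \eqref{shape} with all exponents close to $n$.

\medskip\noindent
\emph{Step 1. Discarding branches.} Let $p_1,\dots,p_b$ be the branches of $p$,
with valuations $v_j$. From $b(b-1)\le\kappa(p)$ we get $b\le5\sqrt\Delta$. Put
\[
c_j=v_j(p_y),\qquad a_j=\max\{0,v_j(f)-v_j(f_y)\},\qquad B_j=3c_j+a_j+E .
\]
A generic linear combination of $f$ and $f_y$ lies in $\Ies(f)$ and meets $p$
with multiplicity $N-\sum a_j$. Hence $\sum a_j\le\Delta$. As
$\sum c_j\le16\Delta$, we obtain $\sum B_j=O(\Lambda/\sqrt L)$.

Remove from $p$ all branches with $v_j(f)<10nB_j$. For large $L$ they
contribute at most $N/2$ to $N$. We keep the notation $p$ and $b$ for what
remains, and we keep the values of $N,n,c_j,a_j,B_j$. Now
\[
N/2\le(f,p)_0\le N,\qquad v_j(f)\ge10nB_j,\qquad
c_j\ge v_j(p_y)\ge\sum_{l\ne j}(p_j,p_l)_0 .
\]

\medskip\noindent
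\emph{Step 2. Factorization modulo $p^2$.} Let $\mathcal Q$ be the total ring of
fractions of $\ko/\langle p^2\rangle$. An element $g\in\mathcal Q$ is determined
by the restrictions of $g$ and $g_y$ to the branches of $p$, and these can be
prescribed freely. We have
\begin{equation}\label{hermite}
v_j(g)\ge3c_j\ \text{ and }\ v_j(g_y)\ge2c_j\ \text{ for all }j
\quad\Longrightarrow\quad g\in\ko/\langle p^2\rangle .
\end{equation}
Indeed, the restriction of $g/p_y^2$ lies in the conductor. So $g=p_y^2g'+pg''$
with $g'\in\ko$ and $v_j(g')\ge c_j$. Differentiating gives $v_j(g'')\ge c_j$, so
$g''$ too is the restriction of an element of $\ko$.

By adding a suitable element of the conductor to $p_l$, we find $g_l\in\fm$ with
$v_l(g_l)=c_l+E$ and $v_j(g_l)=(p_j,p_l)_0$ for $j\ne l$. In each row of the
matrix $V=(v_j(g_l))$ the diagonal entry exceeds the sum of the others by at
least $E$. So $V^{-1}$ has norm at most $1/E$ for the maximum norm. The sum of
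the $j$-th row is at most $B_j$. Write
\[
v_j(f)=nH_j+\rho_j+3B_j,\qquad0\le\rho_j<n ,
\]
with integers $H_j\ge6B_j$. Round the entries of $V^{-1}\rho$ towards zero to get
integers $\eps_1,\dots,\eps_b$. Then $|\eps_l|<n/E$ and
$|\rho_j-(V\eps)_j|\le B_j$. Hence the integers
\[
\alpha_j=\rho_j+3B_j-(V\eps)_j,\qquad\omega_j=H_j-\alpha_j-\sum_lv_j(g_l)
\]
satisfy $2B_j\le\alpha_j\le4B_j$ and $\omega_j\ge B_j$.

By \eqref{hermite} there is a $g_\infty\in\fm$ with $v_j(g_\infty)=\omega_j$ whose
$y$-derivative vanishes on $p=0$. Put $n_\infty=n$, $n_0=n+1$, and
$n_l=n+\eps_l$ for $1\le l\le b$. The element
$f/(g_\infty^n\prod_{l=1}^bg_l^{n_l})$ of $\mathcal Q$ has the values
$(n+1)\alpha_j$. So it has an $(n+1)$-th root $g_0\in\mathcal Q$. On the $j$-th
branch, the logarithmic $y$-derivatives of $f,g_1,\dots,g_b$ have poles of order
at most $B_j$. The same then holds for $g_0$, and \eqref{hermite} shows that
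$g_0$ lifts to $\fm$. We have obtained
\begin{equation}\label{factor}
f=\prod_ig_i^{n_i}+p^2u,\qquad u\in\ko,\qquad n_i\ge n/2 .
\end{equation}
The product $h=\prod_ig_i$ has the values $H_j$. So it is adjoint to $p$, and
$(h,p)_0\le N/n\le2\Lambda$.

We distinguish two cases. In \emph{Case I}, $n\le E$. Then all $\eps_l$ vanish.
We absorb $g_1,\dots,g_b$ into $g_\infty$, so that $i\in\{0,\infty\}$. In
\emph{Case II}, $n>E$, and $i\in\{0,1,\dots,b,\infty\}$.

\medskip\noindent
\emph{Step 3. The polynomials $P$ and $G_i$.} Let $\ff=\fm J(f)^2$. By (T), any
germ which is congruent modulo $\ff$ to $f$ times a unit has type $S$. We have
$\mult\ff\le9\mu$. Differentiating $f$ along the branches of $p$ shows that
$v_j(\fm J(f))\le v_j(f)$, so $(\ff,p)_0\le2N$. Put
\[
\fa=\fm^2\langle h,p^2\rangle\ff,\ \ \Theta=\mu\quad\text{(Case I)},\qquad
\fa=\fm^2\langle h,p^2\rangle,\ \ \Theta=\Lambda\quad\text{(Case II)}.
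\]
Let $I=\fa J(p)^2$ and $t=\lceil105\sqrt\Theta\,\rceil$. Teissier's inequality
gives $\sqrt{\mult I}\le15\sqrt\Theta$. Apply Lemma \ref{approx} with $P=1$, and
transport all germs and ideals by the resulting automorphism. Then
$\C[x,y]_{\le t}$ maps onto $\ko/I$.

Put $k_i=t+1$, except that $k_\infty=t+1+\Delta$ in Case II. Let
$k=1+\sum k_i$. Then
\begin{equation}\label{ksize}
k=O(\sqrt\mu)\quad\text{(Case I)},\qquad
\Delta\le k=O(\Lambda/\sqrt L)\quad\text{(Case II)}.
\end{equation}
Choose generic polynomials $G_i\equiv g_i$ and $P\equiv p$ modulo $I$, of degrees
$k_i$ and $k$. By Bertini's theorems, $P$ is irreducible, and outside $o$ the
curves $P,G_i\subset\P^2$ are smooth and their union has only nodes.

By (T), an automorphism which is trivial modulo $\fa$ takes $p$ to $P$. Transport
the local data once more. This preserves $\fa$ and the classes of the $g_i$
modulo $\fa$; in Case I it also preserves $\ff$. Since
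$\fa\subset\fm\langle g_i,P^2\rangle$, the germs $g_i$ and $G_i$ differ modulo
$P^2$ by a unit factor. After multiplying $f$ by a unit and changing $u$, we
therefore have
\begin{equation}\label{factor2}
f=\prod_iG_i^{n_i}+P^2u .
\end{equation}
The polynomial $H=\prod G_i$ has degree $k-1$ and is adjoint to $P$ at $o$.

\medskip\noindent
\emph{Step 4. The plane curves.} Let $d_0=\sum n_ik_i$ and $t'=d_0-2k-2$. Then
$t'\ge nk/8$. We can arrange that $\C[x,y]_{\le t'}$ maps onto $\ko/\ff$. In
Case I this already holds, as $I\subset\ff$ and $t'\ge t$. In Case II we apply
Lemma \ref{approx} to $\ff$ and $P$. Its hypotheses hold for large $K$, because
\[
n^2k\ge n^2\Delta\ge\frac{K\mu}{16L^2},\qquad nk^2\ge105^2n\Lambda\ge32N .
\]
The automorphism is trivial modulo $P^2$, so it changes only $u$ in
\eqref{factor2}.

Choose a polynomial $U\equiv u\bmod\ff$ and regard it as a form of degree
$d_0-2k$. Take a generic covering of order $\nu\ge3$, with $w=1$, and put
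\[
F=\prod_i\widetilde G_i^{n_i}+\widetilde P^2(\widetilde U+U'),\qquad
d=\deg F=\nu d_0 .
\]
Here $U'$ is a generic form of degree $\nu(t'+2)$ in the pull-back of the ideal
sheaf of $\ff$. That sheaf is generated in degree $\nu(t'+1)$. So, by Bertini's
theorems, $F$ is irreducible and is singular only on
$\widetilde P=\widetilde H=0$.

At the $r=\nu^2$ points over $o$ the curve $F$ has type $S$. Put
$l_i=(G_i,P)_0$. The curves $\widetilde G_i$ and $\widetilde P$ meet transversally
in $\nu^2(kk_i-l_i)$ further points. There $\widetilde U+U'\ne0$, so $F$ has type
$A_{n_i-1}$. By Proposition \ref{obstruction}, the family is not T-smooth at $F$.

\medskip\noindent
\emph{Step 5. The inequality.} The points $A_{n_i-1}$ contribute $\nu^2W$ to
$\sum\gamma$, where $W=\sum n_i^2(kk_i-l_i)$. Using $d_0^2\ge2nkd_0-n^2k^2$ and
$k=1+\sum k_i$, we find
\[
d_0^2-W\ge\sum_in_i^2l_i-\mathcal E,\qquad
\mathcal E=k\Bigl(n^2+\sum_ik_i(n_i-n)^2\Bigr).
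\]
Since $\sum n_il_i=(f,P)_0\ge N/2$, we have
$\sum n_i^2l_i\ge nN/4\ge n^2\Lambda/4$.

In Case I, $\mathcal E=k(n^2+t+1)=O(n^2\sqrt\mu+\mu)$. From \eqref{sizes} and
$n\le2\sqrt\Lambda$ we get $\mu\le16Ln^2\Lambda/K\le64L\Lambda^2/K$. Hence
$\mathcal E=O(n^2\Lambda\sqrt{L/K})$.

In Case II, $|n_i-n|\le n/E$ for all $i$. So \eqref{ksize} gives
$\mathcal E\le kn^2(1+k/\Lambda)=O(n^2\Lambda/\sqrt L)$.

Choosing $L$ and then $K$ large, we have $\mathcal E\le n^2\Lambda/8$ in both
cases. By \eqref{sizes},
\[
d^2-\nu^2W\ge\nu^2\,\frac{n^2\Lambda}8\ge\frac{r\gamma}{128L} .
\]
Since $r/d^2=1/d_0^2$ does not depend on $\nu$, the theorem holds with
$c=1/(128L)$. \hfill$\Box$

\begin{thebibliography}{GLS07}

\bibitem[Ca]{Ca} E.~Casas-Alvero, \emph{Singularities of Plane Curves},
Cambridge Univ. Press, 2000.

\bibitem[EL]{EL} L.~Ein, R.~Lazarsfeld, Seshadri constants on smooth surfaces,
\emph{Ast\'erisque} 218 (1993).

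\bibitem[GLS97]{GLS97} G.-M.~Greuel, C.~Lossen, E.~Shustin, New asymptotics in
the geometry of equisingular families of curves, \emph{Internat. Math. Res.
Notices} (1997).

\bibitem[GLS00]{GLS} G.-M.~Greuel, C.~Lossen, E.~Shustin, Castelnuovo function,
zero-dimensional schemes and singular plane curves, \emph{J. Algebraic Geom.} 9
(2000); arXiv:math/9903179.

\bibitem[GLS06]{GLS06} G.-M.~Greuel, C.~Lossen, E.~Shustin, Equisingular families
of projective curves, in: \emph{Global Aspects of Complex Geometry}, Springer,
2006; arXiv:math/0612310.

\bibitem[GLS07]{GLS07} G.-M.~Greuel, C.~Lossen, E.~Shustin, \emph{Introduction to
Singularities and Deformations}, Springer, 2007.

\bibitem[GH]{GH} P.~Griffiths, J.~Harris, \emph{Principles of Algebraic
Geometry}, Wiley, 1978.

\bibitem[Hi]{Hi} A.~Hirano, Construction of plane curves with cusps,
\emph{Saitama Math. J.} 10 (1992).

\bibitem[Ke]{Ke} T.~Keilen, Smoothness of equisingular families of curves,
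\emph{Trans. Amer. Math. Soc.} 357 (2005); arXiv:math/0308247.

\bibitem[KL]{KL} T.~Keilen, C.~Lossen, A new invariant for plane curve
singularities, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 63 (2005);
arXiv:math/0409404.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II},
Springer, 2004.

\bibitem[Lu]{Lu} I.~Luengo, On the existence of complete families of projective
plane curves, which are obstructed, \emph{J. London Math. Soc.} 36 (1987).

\bibitem[PT]{PT} F.~Pham, B.~Teissier, \emph{Fractions lipschitziennes d'une
alg\`ebre analytique complexe et saturation de Zariski}, \'Ecole Polytechnique,
1969.

\bibitem[Sh97]{Sh97} E.~Shustin, Smoothness of equisingular families of plane
algebraic curves, \emph{Internat. Math. Res. Notices} (1997).

\bibitem[Sh04]{Sh04} E.~Shustin, Analytic order of singular and critical points,
\emph{Trans. Amer. Math. Soc.} 356 (2004); arXiv:math/0209043.

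\bibitem[To]{To} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables},
Springer, 1972.

\bibitem[Wa]{Wa} J.~Wahl, Equisingular deformations of plane algebroid curves,
\emph{Trans. Amer. Math. Soc.} 193 (1974).

\bibitem[Xu]{Xu} G.~Xu, Curves in $\P^2$ and symplectic packings,
\emph{Math. Ann.} 299 (1994).

\bibitem[Za]{Za} O.~Zariski, \emph{The Moduli Problem for Plane Branches}, with an
appendix by B.~Teissier, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
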